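\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\title{Special birational transformations of type $(a,1)$}
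\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A birational map from $\BP^n$ onto a projective manifold of Picard number 1 is special of type $(a,1)$ when it is defined by forms of degree $a$, its base scheme is a manifold, and its inverse is a linear projection. Such maps were classified by Fu and Hwang for $a=2$, and by Alzati and Sierra for base loci of codimension 2. We complete the classification for all $a$. There are exactly four more families. Their base loci are the nonsingular hyperplane sections of the projected Severi varieties of dimensions 4, 8, 16 and of the Peskine varieties in $\BP^9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z\subset\BP^N$ be a projective manifold of Picard number 1. A birational map $\Phi:\BP^n\dashrightarrow Z$ is a {\em special birational transformation of type $(a,b)$} when
\begin{itemize}
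\item[(1)] $\Phi$ is defined by forms of degree $a\geq 2$;
\item[(2)] $\Phi^{-1}$ is defined by sections of $\sO_Z(b)$; and
\item[(3)] the base scheme $S\subset\BP^n$ of $\Phi$ is nonsingular and irreducible.
\end{itemize}
The model result on these maps is due to Ein and Shepherd-Barron \cite{ES}: for $Z=\BP^n$ and type $(2,2)$, the base locus is a Severi variety.

We are concerned with $b=1$, that is, with birational linear projections of $Z$ onto $\BP^n$. Fu and Hwang \cite{FH} classified the type $(2,1)$. For larger $a$, Alzati and Sierra \cite{AS} settled the cases where $S$ has dimension at most 2 or codimension 2, and Staglian\`o \cite{St} treated $\dim S\leq 3$ when the target is a factorial complete intersection. The method of \cite{FH} uses a $\C^*$-action which exists because $S$ lies in a hyperplane. This never happens for $a\geq3$ (see also \cite{Li}).

We extend the theorem of Fu and Hwang to every degree $a$, with no further hypothesis on $S$, $n$ or $Z$.

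\begin{theorem}\label{t.intro}
Let $S\subset\BP^n$ be the base locus of a special birational transformation $\Phi$ of type $(a,1)$. Then one of the following holds.
\begin{itemize}
\item[(i)] $a=2$, and $S\subset\BP^{n-1}$ is in the list of \cite{FH}: a quadric, a Segre variety $\BP^1\times\BP^m$, the spinor tenfold, $\Gr(2,5)$, or a linear section of $\BP^1\times\BP^2$ (of codimension $\leq2$) or of $\Gr(2,5)$ (of codimension $\leq3$).
\item[(ii)] $3\leq a\leq n\leq5$, $S$ has codimension $2$, and $\Phi$ is in the list of \cite{AS}.
\item[(iii)] $a=3$, $n=6$, $12$ or $24$, and $S$ is a nonsingular hyperplane section of the isomorphic projection to $\BP^{n+1}$ of the Severi variety $\BP^2\times\BP^2$, $\Gr(2,6)$ or $\mathbb{OP}^2$, respectively.
\item[(iv)] $a=4$, $n=8$, and $S$ is a nonsingular $5$-dimensional hyperplane section of the Peskine variety of an alternating $3$-form on $\C^{10}$.
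\end{itemize}
Conversely, every $S$ in {\rm (iii)} or {\rm (iv)} is the base locus of a special birational transformation of type $(a,1)$.
\end{theorem}

In particular $a\leq5$, and $a=2$ unless $n\in\{3,4,5,6,8,12,24\}$. Cases (i) and (ii) are quoted from \cite{FH} and \cite{AS}. The targets in (iii) and (iv) are also known varieties, studied in \cite{IM} and \cite{DFMR}, and the birational maps in (iii) appear in \cite{IM}. What we prove is that the list is complete. We do not treat $b\geq2$.

Section \ref{s.statement} describes the examples and gives the precise statement. Section \ref{s.review} collects the results we quote. The main step is to show that, outside (i) and (ii), the base locus $Y$ of $\Phi^{-1}$ is a manifold of codimension 2 with $\det N_{Y/Z}=\sO_Y(1)$. In Section \ref{s.Y} this is done by intersecting $Y$ with suitable planes of $Z$, and then computing the Chern character of the graph of $\Phi$ from both sides. Three cases of small dimension are left, and Section \ref{s.quadric} handles them through the quadric containing $S$. In Section \ref{s.proof} we recover from $\Phi$ a quadro-quadric Cremona transformation or a 3-form.

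The ground field is $\C$, and a manifold is a nonsingular irreducible variety. Base loci and linear sections carry their scheme structure, and $\BP V$ is the space of lines in $V$.

\section{Statement of the classification}\label{s.statement}

\begin{definition}
Let $\wt V$ be a vector space of dimension $n+2$. A homogeneous polynomial map $\Gamma:\wt V\to\wedge^2\wt V$ of degree $a\geq2$ is a {\em congruence map} if, for general $x$, the vector $\Gamma(x)$ represents a line through $[x]$ along which the induced map $\BP\wt V\dashrightarrow\Gr(2,\wt V)$ is constant. We write $Z(\Gamma)$ for the closure of the image and $S(\Gamma)\subset\BP\wt V$ for the scheme $\{\Gamma=0\}$.
\end{definition}

\begin{proposition}\label{p.cong}
Let $\Gamma$ be a congruence map of degree $a$ and let $\BP^n\subset\BP\wt V$ be a hyperplane. Assume that $S=S(\Gamma)\cap\BP^n$ is a manifold of codimension $\geq2$ in $\BP^n$, and that $S(\Gamma)$ has dimension $\dim S+1$ at each point of $S$. Then $\Gamma$ restricts to a special birational transformation $\BP^n\dashrightarrow Z(\Gamma)$ of type $(a,1)$ with base locus $S$.
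\end{proposition}

\begin{proof}
Let $\sU$ be the tautological bundle on the $n$-dimensional variety $Z(\Gamma)$. The graph $\Bl_{S(\Gamma)}\BP\wt V$ lies in $\BP\sU$ and has the same dimension, so the two coincide. By hypothesis, $S(\Gamma)$ is nonsingular and transversal to $\BP^n$ along $S$. Hence the preimage of $\BP^n$ in $\BP\sU$ is $\Bl_S\BP^n$, and $\BP\sU$ is nonsingular along it. This divisor meets every fiber of $\BP\sU\to Z(\Gamma)$, and a general fiber in one point. So $Z(\Gamma)$ is nonsingular and $\Bl_S\BP^n\to Z(\Gamma)$ is birational.

Let $\lambda$ be the equation of $\BP^n$. On $\BP^n$ we have $\iota_\lambda\Gamma(x)=g(x)x$ for a nonzero form $g$ of degree $a-1$. Thus the inverse map is linear. The lines $\Gamma(x)$ with $g(x)=0$ lie in $\BP^n$ and are contracted, so $Z(\Gamma)$ has Picard number 1.
\end{proof}

\begin{lemma}\label{l.sharp}
Let $\circ$ be a commutative product on $\wt V$ and $q$ a quadratic form with $x\circ(x\circ x)=q(x)x$. Define a quadratic map on $\C\oplus\wt V$ by
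$$(t,x)^\#=(t^2-q(x),\ x\circ x-tx).$$
Then the projection from $(1,0)$ sends the base scheme of $\#$ isomorphically onto the scheme $\{x\wedge(x\circ x)=0\}\subset\BP\wt V$.
\end{lemma}

\begin{proof}
On the latter scheme there is a unique section $t$ of $\sO(1)$ with $x\circ x=tx$. It satisfies $q(x)x=x\circ(tx)=t^2x$, so it defines the inverse morphism.
\end{proof}

\begin{example}\label{e.Severi}
Let $J$ be the Jordan algebra of Hermitian $3\times3$ matrices over the complex composition algebra of dimension $m=2,4$ or $8$. Write $J=\C\oplus\wt V$, with $\wt V$ the traceless part. Let $x\circ y$ be the traceless part of the Jordan product and put $q(x)=\frac16{\rm tr}(x^2)$. The Cayley--Hamilton identity gives the hypothesis of Lemma \ref{l.sharp}. The map $\#$ is the usual adjoint, whose base scheme is the Severi variety in $\BP J=\BP^{3m+2}$.

The span of $x$ and $x\circ x$ is closed under $\circ$. So $\Gamma(x)=x\wedge(x\circ x)$ is a congruence map of degree 3, and $S(\Gamma)$ is the isomorphic projection of the Severi variety. This projection is unique up to projective equivalence, since the complement of the secant variety is homogeneous. Proposition \ref{p.cong} applies to every nonsingular hyperplane section of $S(\Gamma)$. The target $Z(\Gamma)$ is the {\em variety of reductions} of Iliev and Manivel \cite{IM}.
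\end{example}

\begin{example}\label{e.Peskine}
Let $\dim\wt V=10$ and $\omega\in\wedge^3\wt V^*$. Put
$$\Gamma(x)=(\iota_x\omega)^{\wedge4}\in\wedge^8\wt V^*\cong\wedge^2\wt V.$$
The scheme $S(\Gamma)$, where $\iota_x\omega$ has rank at most 6, is the {\em Peskine variety} of $\omega$. It is locally defined by the submaximal Pfaffians of a $9\times9$ skew matrix, so it has codimension at most 3 everywhere. Outside it, $\Gamma(x)$ represents the kernel $K\ni x$ of $\iota_x\omega$, and $\omega(K,K,\cdot)=0$. So $\Gamma$, if nonzero, is a congruence map of degree 4. Proposition \ref{p.cong} applies to every nonsingular 5-dimensional hyperplane section of $S(\Gamma)$. Such sections exist, because $S(\Gamma)$ is a nonsingular sixfold for general $\omega$ (see \cite{DFMR}).
\end{example}

\begin{theorem}\label{t.main}
Let $\Phi:\BP^n\dashrightarrow Z$ be a special birational transformation of type $(a,1)$ with $a\geq3$, whose base locus $S$ has codimension at least $3$. Then $S$ is a hyperplane section of $S(\Gamma)$ for some $\Gamma$ in Example \ref{e.Severi} or Example \ref{e.Peskine}. Moreover, an isomorphism $Z\cong Z(\Gamma)$ identifies $\Phi$ with the restriction of $\Gamma$.
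\end{theorem}

Theorem \ref{t.intro} follows from Theorem \ref{t.main}, the two examples, Theorem 1.1 of \cite{FH} and Corollary 1 of \cite{AS}. The last result lists the 18 types of special birational transformations with base locus of codimension 2. Those of type $(a,1)$ with $a\geq3$ satisfy $a\leq n\leq5$. Their targets are complete intersections of quadrics, linear sections of Grassmannians of lines, and a Fano fivefold of degree 21.

\section{Review of results on contractions and small codimension}\label{s.review}

\begin{theorem}[Theorem 4.1 of \cite{AW}]\label{t.AW}
Let $\phi:X\to Z$ be a birational morphism of projective manifolds. Assume that $K_X+kL$ is a pull-back from $Z$, with $L$ ample and $k\geq1$. If $0<\dim\phi^{-1}(y)\leq k$, then near $y$ the morphism $\phi$ is the blow-up of a submanifold of codimension $k+1$.
\end{theorem}

\begin{theorem}[\cite{La}, \cite{Zak}]\label{t.BZ}
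Let $S\subset\BP^n$ be a nondegenerate manifold of dimension $d$ and codimension $c$, with projective tangent spaces $\bT_sS$.
\begin{itemize}
\item[(1)] $H^i(\BP^n,\Z)\to H^i(S,\Z)$ is bijective for $i\leq n-2c$.
\item[(2)] If a proper linear subspace $L$ contains $\bT_sS$ for all $s$ in a subvariety $T$, then $\dim T\leq\dim L-d$.
\item[(3)] If $3d>2(n-1)$, then $S$ is linearly normal.
\end{itemize}
\end{theorem}

\begin{proposition}[\cite{Io}, \cite{Ok}]\label{p.small}
A manifold of codimension $2$ and degree at most $6$ in $\BP^4$ or $\BP^5$ which lies on no quadric is one of the following:
\begin{itemize}
\item[(1)] the projected Veronese surface, of degree $4$;
\item[(2)] an elliptic quintic scroll, which has infinitely many plane cubics;
\item[(3)] a Bordiga surface, which has at least ten plane cubics;
\item[(4)] a Bordiga threefold, which is a scroll of degree $6$ over $\BP^2$.
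\end{itemize}
\end{proposition}

In (3) the surface is $\BP^2$ blown up in ten points and embedded by quartics. The plane cubics come from the cubics through nine of the points.

\begin{lemma}\label{l.six}
Let $T\subset\BP^m$, $m=4$ or $5$, be a manifold of codimension $2$. If $T$ is the base scheme of a system of cubics whose image has dimension at least $3$, then $\deg T\leq6$.
\end{lemma}

\begin{proof}
By Bertini's theorem, two general members link $T$ to an integral variety $T'$ of degree $9-\deg T$. If $T'$ is linear or a quadric, then $h^0(\sI_T(3))=2+h^0(\omega_{T'}(m-2))\leq3$, a contradiction.
\end{proof}

\begin{proposition}[Chapter 3 of \cite{Re}]\label{p.Reid}
A nonsingular complete intersection of two quadrics in $\BP^6$ contains finitely many planes. Each has self-intersection $2$ and meets some other one in exactly one point.
\end{proposition}

Finally, let $\pi:X\to M$ be the blow-up of a submanifold with normal bundle $N$, and let $j:E\to X$ be the exceptional divisor. Then (Lemma 15.4 of \cite{Fu})
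\begin{equation}\label{e.blow}
\pi^*T_M/T_X\cong j_*\big(\pi^*N/\sO_E(E)\big).
\end{equation}

\section{Structure of $Y$}\label{s.Y}

\begin{notation}
From now on, $\Phi:\BP^n=\BP V\dashrightarrow Z$ is as in Theorem \ref{t.main}. The base locus $S$ has dimension $d$, codimension $c\geq3$, hyperplane class $h$ and normal bundle $N_S$. Let $\pi:X=\Bl_S\BP^n\to\BP^n$ be the blow-up, with exceptional divisor $E$, and let $\phi:X\to Z$ be the induced morphism. Put
$$u=\pi^*\sO(1),\qquad v=\phi^*\sO(1)=au-E,\qquad k=n+1-a(c-1).$$
We also write $v$ for the hyperplane class of $Z$. The fibers of $\phi$ are embedded in $\BP^n$ by $\pi$. For $s\in S$, the fiber $P_s=\pi^{-1}(s)\cong\BP^{c-1}$ is embedded linearly in $Z$ by $\phi$.
\end{notation}

\begin{proposition}\label{p.basic}
The exceptional locus of $\phi$ is a prime divisor $F$, and the following hold.
\begin{itemize}
\item[(1)] $F\sim v-u=(a-1)u-E$. The hypersurface $D=\pi(F)$ is the only one of degree at most $a-1$ containing $S$. It is nonsingular at a general point of $S$, and $F$ is nonsingular over $D\setminus\Sing D$.
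\item[(2)] $K_X=-ku-(c-1)v=\phi^*K_Z+kF$. Hence $k\geq1$ and $d\geq c$.
\item[(3)] $H^i(\sI_S(t))=0$ for $i>0$ and $t\geq a-k$.
\end{itemize}
\end{proposition}

\begin{proof}
As $Z$ is nonsingular and the Picard number drops by one, the exceptional locus is a prime divisor. The classes $u,v$ form a basis of $\Pic X$. So $v$ generates $\Pic Z$, and the linear forms defining $\Phi^{-1}$ have no common divisor on $Z$. Thus the primitive class $v-u$ is a positive multiple of $F$, and therefore equals $F$. This gives (1), since $h^0(F)=1$ and $F=\Bl_SD$. Part (2) follows from $K_X=-(n+1)u+(c-1)E$. Part (3) is Kawamata--Viehweg vanishing, as $tu-E-K_X=(t-a+k)u+cv$.
\end{proof}

In particular $S$ is nondegenerate. Put $Y=\phi(F)$. The Jacobian determinant of $\phi$ has divisor $kF$, so for $x\in F$
\begin{equation}\label{e.corank}
\dim_x\phi^{-1}(\phi(x))\ \leq\ {\rm corank}\,d\phi_x\ \leq\ k\cdot{\rm mult}_xF.
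\end{equation}

\begin{definition}
The fiber of $\phi$ over $y\in Y$ is {\em regular} if it has dimension at most $k$.
\end{definition}

A general fiber over $Y$ is regular by \eqref{e.corank}. Near a regular fiber, $\phi$ is the blow-up of a submanifold of codimension $k+1$, by Theorem \ref{t.AW} with $L=u+v$. Since $F\sim v-u$, such a fiber is a linear $\BP^k\subset\BP^n$. Over the corresponding open subset of $Y$ we therefore have
$$F=\BP U,\qquad N_{Y/Z}=U\otimes\sO(1),\qquad -K_Y=(c-2)v+c_1(U^*)$$
for a subbundle $U\subset V\otimes\sO$ of rank $k+1$.

\begin{lemma}\label{l.sing}
Assume $k=1$. Then $\Sing F$ is the union of the fibers over $Y$ that are not regular, and each of its components has dimension at least $n-4$.
\end{lemma}

\begin{proof}
We show that a fiber containing a point $x$ of corank 1 is regular. By \eqref{e.corank}, both sets in the statement are then equal to the locus of corank $\geq2$, whose components have codimension at most 4.

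Put $y=\phi(x)$. In analytic coordinates, $\phi(z,t)=(z,\psi(z,t))$ with $z\in\C^{n-1}$. Since $F$ is covered by contracted curves, it has a reduced equation $e(z)$, and $\partial\psi/\partial t$ is $e$ times a unit. Changing the last coordinates on both sides, we may assume $\psi=e(z)t$. Call the coordinates at $y$ $(z,\tau)$.

The vector of linear forms defining $\Phi^{-1}$ vanishes on $\{e=\tau=0\}$, so it can be written $\alpha e+\beta\tau$. Near $x$, the map $\pi$ is given by $\alpha+\beta t$. It is not constant on the fiber, so $\alpha(y)$ and $\beta(y)$ are independent. For a small neighborhood $Z'$ of $y$, the vector $\alpha t_0+\beta t_1$ thus defines a holomorphic map over $Z'$ from $\{\tau t_0=et_1\}\subset Z'\times\BP^1$ to $\phi^{-1}(Z')\subset Z'\times\BP^n$. This map is proper with dense image, hence surjective. So $\phi^{-1}(y)$ is a line.
\end{proof}

\begin{lemma}\label{l.hk}
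If all fibers over $Y$ are regular and $\det U^*=\sO_Y(1)$, then $h^k(\sI_S(a-k-1))=1$.
\end{lemma}

\begin{proof}
Use $0\to\sO_X(-ku)\to\sO_X(v-(k+1)u)\to\omega_{F/Y}\to0$, whose first term has no cohomology.
\end{proof}

Let $\xi_1h,\dots,\xi_ch$ be formal Chern roots of the globally generated bundle $N_S^*(a)$. For $2j\leq n-2c$, the power sum $p_j=\sum\xi_i^j$ is a well-defined integer by Theorem \ref{t.BZ}(1). If $p_1$ is defined, then $p_1\geq0$. By \eqref{e.blow} and Riemann--Roch, for $0\leq2(j-1)\leq n-2c$ we have
\begin{equation}\label{e.ch}
j!\ch_j(T_X)=(n+1)u^j+(au-v)^j+\sum_{i=1}^c\big((v-\xi_iu)^j-(a-\xi_i)^ju^j\big).
\end{equation}
Only $p_1,\dots,p_{j-1}$ occur on the right. Restricting to $E$ shows that the monomials in $u,v$ of a fixed degree $j<c$ are linearly independent in $H^*(X,\Q)$.

\begin{proposition}\label{p.regular}
Assume $n\geq2c+2$. Then $k=1$, all fibers over $Y$ are regular, and $\det U^*=\sO_Y(\mu)$ for an integer $\mu\geq1$ satisfying
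\begin{equation}\label{e.one}
2p_1(\mu a-1)=(a-1)(\mu n+2).
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{e.ch} gives
\begin{equation}\label{e.ch2}
2\ch_2(T_X)=\big(n+1-(c-1)a^2+2ap_1\big)u^2-2(a+p_1)uv+(c+1)v^2.
\end{equation}
Suppose $k\geq2$. A regular fiber has normal bundle $\sO^{n-k-1}\oplus\sO(-1)$, so the left side has degree $k+2$ on a plane in it. The right side has degree congruent to $k$ modulo $a$. This contradicts $a\geq3$. Hence $k=1$ and $n=a(c-1)$.

Let $s\in S$ be general. Then $P_s\cap F$ is a hyperplane of $P_s$ along which $F$ is nonsingular. By Lemma \ref{l.sing}, the fibers meeting it are regular. Choose a general plane $\Pi\subset\phi(P_s)$. It meets $Y$ scheme-theoretically in a line $\ell$. Put $\mu=\deg U^*|_\ell$.

On the surface $\BP U|_\ell$ we have $u^2=\mu$, $uv=1$ and $v^2=0$. The restriction of $T_X$ to it is filtered by $\sO(2u-\mu v)$, a pull-back from $\ell$, and $\sO(v-u)$. So $2\ch_2(T_X)$ has degree $\mu-2$ there. Comparing with \eqref{e.ch2} gives \eqref{e.one}, and $p_1\geq0$ forces $\mu\geq1$.

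The excess intersection formula now yields
$$[Y]\cdot\Pi=\deg N_{Y/Z}|_\ell-\deg N_{\ell/\Pi}=1-\mu\leq0.$$
So the effective class $[Y]$ is not proportional to $v^2$ in $H^4(Z,\Q)$. Since $b_2(S)=1$, the space $H^4(X,\Q)$ has basis $u^2,uv,v^2$. The nonzero class $v^2-uv=Fv$ is killed by $\phi_*$, so it is not a pull-back. It follows that the coefficient of $u^2$ in $\phi^*[Y]$ is nonzero. Then $\phi^*[Y]$ would have nonzero degree on any surface in a fiber of $\phi$. Hence there is no such surface, and all fibers over $Y$ are regular.

Finally, $3=b_4(X)=b_4(Z)+b_2(Y)$ gives $b_2(Y)=1$. As $Y$ is Fano and contains the line $\ell$, we get $\det U^*=\sO_Y(\mu)$.
\end{proof}

\begin{theorem}\label{t.large}
Assume $n\geq2c+2$. Then $\mu=1$, and either $a=3$, or $(a,c,n)=(4,3,8)$ and $K_S=-2h$.
\end{theorem}

\begin{proof}
If $c=3$, then \eqref{e.one} reads $p_1(\mu a-1)=(a-1)(\mu a+1)$. So $\mu a-1$ divides $2(a-1)$, which gives $\mu=1$, $p_1=a+1$ and $K_S=(a-1-p_1)h=-2h$. If $a=3$, then \eqref{e.one} shows that
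\begin{equation}\label{e.div}
3\mu-1\ \text{ divides }\ c+1.
\end{equation}
So $\mu=1$ for $c=5$, and $c=6$ is impossible. This settles the pairs $(a,c)=(4,3),(3,5),(3,6)$, which are those with $n<2c+4$. Assume from now on that $n\geq2c+4$.

Put $w=u(\mu v-u)$. Since $\phi^*[Y]=F\cdot((2-\mu)v-F)=w+(1-\mu)v^2$, the class $w$ is a pull-back from $Z$. The polynomial ring decomposes as
$$\Q[u,v]=\Q[v,w]\oplus(v-u)\,\Q[v,w].$$
The first summand represents pull-backs, and the second represents classes killed by $\phi_*$. So if a polynomial represents a pull-back, its second component represents zero. By \eqref{e.blow} applied to $\phi$, the class $j!\,\phi^*\ch_j(T_Z)$ is represented by
$$\Theta_j=\big(\text{right side of \eqref{e.ch}}\big)+(u+(1-\mu)v)^j-(2u-\mu v)^j.$$
Consequently $\Theta_j\in\Q[v,w]$ whenever $j<c$ and $2(j-1)\leq n-2c$.

We claim that $\Theta_3\in\Q[v,w]$ for $c=3$ as well. In this case $a\geq5$ and $\mu=1$. Otherwise a nonzero polynomial $(v-u)(\alpha v^2+\beta w)$ represents zero. On $E$ it must be proportional to the Grothendieck relation $v^3-p_1hv^2+\cdots$. So $\alpha\neq0$ and $\beta=-a\alpha$. The numbers $f_j=F\cdot u^{n-1-j}v^j$ then satisfy
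$$f_{j+2}=a(f_{j+1}-f_j),\qquad f_0=a-1,\qquad f_1=a(a-1).$$
By induction $f_{j+1}\geq2f_j>0$. This contradicts $f_{n-1}=0$ and proves the claim.

The coefficients of $u^3$, $u^2v$ and $uv^2$ in $\Theta_3$ are, in this order,
\begin{gather*}
3a(ap_1-p_2)-(a^2-1)n-6,\\
3(p_2-a^2+1+3\mu),\qquad 3(a-p_1+1-2\mu-\mu^2).
\end{gather*}
As $\Theta_3$ is a combination of $v^3$ and $vw$, the first vanishes and the third is $-\mu$ times the second. Since $a$ divides $n$, the first condition shows that $a$ divides $6$. Eliminating $p_1,p_2$ from the two conditions and \eqref{e.one} gives
$$(a-1)(a-2)(c-1)=6a^2+6+\frac{12}{a}-12\mu-\frac{12a}{\mu}.$$
\begin{itemize}
\item[(1)] If $a=3$, then $c=33-6\mu-18/\mu$, so $(\mu,c)$ is $(1,9)$, $(2,12)$ or $(3,9)$. Only the first pair satisfies \eqref{e.div}.
\item[(2)] If $a=6$, then $5(c-1)=56-3\mu-18/\mu$. So $c=8$, $n=42$ and $\mu\in\{1,6\}$. By \eqref{e.one}, $\mu=1$ and $p_1=22$, and then $p_2=50$. Now $\Theta_4\in\Q[v,w]$, so its coefficient of $u^3v$ is $-2$ times its coefficient of $u^4$. This reads $-864-4p_3=-2(24p_3-820)$, or $11p_3=626$, which is impossible. \qedhere
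\end{itemize}
\end{proof}

\section{The quadric containing the base locus}\label{s.quadric}

In this section we assume $n\leq2c+1$. Since $n-2c=(a-2)(c-1)+k-3$, we have $a=3$ and
$$(n,d,c,k)=(6,3,3,1),\quad(7,4,3,2)\quad\text{or}\quad(9,5,4,1).$$

\begin{notation}
Let $\rho\geq3$ be the rank of the quadric $D$ and let $\Lambda\cong\BP^{n-\rho}$ be its vertex. Put $\Sigma=S\cap\Lambda$, and let $\wt\Lambda=\Bl_\Sigma\Lambda\subset\Sing F$ be the strict transform of $\Lambda$. For $s\in\Sigma$ we have $\bT_sS\subset D$. Let $r(s)$ be the codimension of $\bT_sS\cap\Lambda$ in $\bT_sS$. The Zariski tangent space of $\Sigma$ at $s$ has dimension $d-r(s)$.
\end{notation}

\begin{lemma}\label{l.tangent}
For $s\in\Sigma$, we have $P_s\subset F$, and $P_s\cap\Sing F$ is the set of $(d+1)$-dimensional linear spaces $L$ with $\bT_sS\subset L\subset D$.
\end{lemma}

\begin{proof}
Take local coordinates $(t,z)$ at $s$ with $S=\{z=0\}$. Write the equation of $D$ as $\sum z_ig_i(t)+\sum z_iz_jg_{ij}(t,z)$, where $g_i(0)=0$. In the chart $z=z_1\lambda$, the equation of $F$ is $\sum\lambda_ig_i+z_1\sum\lambda_i\lambda_jg_{ij}$. It vanishes on $P_s$. It is singular at $\lambda\in P_s$ exactly when $\sum\lambda_idg_i(0)=0$ and $\sum\lambda_i\lambda_jg_{ij}(0)=0$. This says that the span of $\bT_sS$ and $\lambda$ lies in the tangent cone of $D$ at $s$, which is $D$.
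\end{proof}

\begin{lemma}\label{l.rank3}
We have $\dim\Sigma\leq d-2$ and $\rho\geq4$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ contains a divisor of $S$. Along it $r\leq1$, so $\bT_sS$ lies in the span of $\Lambda$ and a point of a quadric of dimension $\rho-2$. One of these spans is tangent to $S$ along a subvariety of dimension at least $d-\rho+1$. Theorem \ref{t.BZ}(2) gives $2d\leq n$. So $n=6$, and $\dim\Lambda\geq2$ gives $\rho\leq4$. If $\rho=4$, the divisor is the plane $\Lambda$, and the tangent spaces define a morphism from it to $\BP^1\times\BP^1$. This morphism is constant, against Theorem \ref{t.BZ}(2).

It remains to exclude $\rho=3$. Locally on $S$, the three equations of $\Lambda$ then have the form $f\alpha^2,f\alpha\beta,f\beta^2$. On $\{\alpha=\beta=0\}$ we have $r=0$. By Theorem \ref{t.BZ}(2), this set has dimension at most $c-3<d-2$, so it is empty. Thus $\Sigma$ is a Cartier divisor of $S$, and it is nonempty because $d\geq3$. By the first paragraph $n=6$. Then $\Sigma$ is a divisor in $\Lambda=\BP^3$, so $\wt\Lambda\cong\BP^3$.

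By Lemma \ref{l.tangent}, $P_s\cap\Sing F$ is a point if $r(s)=1$ and a conic if $r(s)=0$. The latter happens for finitely many $s$. Hence $\dim\Sing F=3$. By Lemma \ref{l.sing}, $\phi$ is then not finite on $\wt\Lambda$, so it is constant there. This contradicts \eqref{e.corank}, as $F$ has multiplicity 2 at a general point of $\wt\Lambda$.
\end{proof}

\begin{proposition}\label{p.rank}
We have $\rho\geq5$.
\end{proposition}

\begin{proof}
Suppose $D=\{x_{11}x_{22}=x_{12}x_{21}\}$. By Lemma \ref{l.rank3}, we can write $x_{ij}|_S=\alpha_i\beta_j$, where $\alpha$ and $\beta$ are pencils without fixed components, of classes $A$ and $B$ with $A+B=h$. Suppose both pencils have base points. Their base loci have dimension $d-2$ and lie in $\Lambda$, so they meet in dimension at least $2d-n$. Along the intersection $r=0$. Theorem \ref{t.BZ}(2) gives $3d\leq2n-4$, which is false in all three cases.

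So we may assume that $\beta:S\to\BP^1$ is a morphism. It is nonconstant, since $S$ is nondegenerate. Then $B^2=0$, and $\Sigma=\{\alpha_1=\alpha_2=0\}$ is a local complete intersection with
$$\Sigma\cdot B\,h^{d-3}=(h-B)^2B\,h^{d-3}=B\,h^{d-1}>0.$$
In particular $\Sigma$ is nonempty and $\beta$ is nonconstant on it.

(1) Let $n=7$. Then $\Sigma\subset\BP^3$ is a surface, of degree at most 3 because $S$ is cut out by cubics. A general fiber $B$ of $\beta$ is a nonsingular threefold in $\BP^5$, hence connected, and $B\cap\Sigma$ is a curve section of it. By adjunction on $\Sigma$, its sectional genus $g$ satisfies $2g-2=(\deg\Sigma-4)\deg B$. So $\deg B\leq2$. Thus $B$ lies in a $\BP^4$ and $h^0(A)\geq3$. By Proposition \ref{p.basic}(3), $S$ is linearly normal. The products of three independent sections of $A$ with $\beta_1,\beta_2$ therefore form a 1-generic $2\times3$ matrix of linear forms. Its minors are three independent quadrics containing $S$, against Proposition \ref{p.basic}(1).

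In the other two cases $k=1$. By Lemma \ref{l.tangent}, $P_s\cap\Sing F$ is one $\BP^{c-3}$ if $r(s)=2$, and the union of two distinct $\BP^{c-3}$'s if $r(s)=1$. If $r(s)=0$, which can happen only for $n=9$ and finitely many $s$, it is a quadric surface. So $E\cap\Sing F$ has dimension at most $n-5$, and Lemma \ref{l.sing} gives $\Sing F=\wt\Lambda$. But every fiber of $\wt\Lambda$ over $\Sigma$ is a single $\BP^{c-3}$. Hence $r=2$ everywhere and $\Sigma$ is a manifold. By Lemma \ref{l.sing} and \eqref{e.corank}, a general fiber of $\phi|_{\wt\Lambda}$ has dimension 2.

(2) Let $n=9$. The restriction of $\Phi$ to $\Lambda=\BP^5$ has base scheme $\Sigma$ and 3-dimensional image. The contracted curves cover $\wt\Lambda$ and are negative on $2u-E$, so $\Sigma$ lies on no quadric of $\Lambda$. By Lemma \ref{l.six} and Proposition \ref{p.small}, $\Sigma$ is the scroll of a rank 2 bundle on $\BP^2$ with $c_1^2-c_2=6$. A nonzero divisor class with square zero, such as $B|_\Sigma$, exists only if $c_1^2=4c_2$. Then $c_1^2=8$, which is absurd.

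(3) Let $n=6$. The plane $\Lambda$ is contracted, so $\Sigma$ is a nonsingular cubic. No other fiber of $\phi$ has dimension $\geq2$. A general member $T$ of the pencil $\alpha$ is a nonsingular surface of the form $S\cap\BP^4$, and $\Phi(\BP^4)$ has dimension at least 3. By Lemma \ref{l.six}, $\deg T\leq6$. Also $\deg T=3+B\cdot\Sigma\geq5$.

We claim that a plane other than $\Lambda$ meets $T$ in a curve of degree at least 3. If $T$ lies on no quadric of $\BP^4$, this is Proposition \ref{p.small}. Otherwise the quadric is irreducible and contains $\Lambda$, which moves in a pencil of planes on it. A general plane of the pencil meets $T$ in a curve specializing to a multiple of $\Sigma$, and the claim follows again. Such a plane does not lie in $S$, so it is contracted by $\Phi$, a contradiction.
\end{proof}

\begin{proposition}\label{p.picY}
All fibers over $Y$ are regular, and $\Pic Y=\Z v$.
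\end{proposition}

\begin{proof}
By \eqref{e.corank}, a component of dimension $>k$ of a fiber lies in $\Sing F$, so it embeds in $\Lambda$. For $n=6,7$ this is impossible, since $\dim\Lambda\leq n-5=k$. For $n=9$ we have $\dim\Lambda\leq4$, so $r\geq1$ on $\Sigma$. By Lemma \ref{l.tangent}, $P_s\cap\Sing F$ is the zero set of a quadratic form of rank $\rho-2r$ on $\BP^{3-r}$, so it has dimension at most 1. Hence $\dim\Sing F\leq4$, and $\Sing F=\emptyset$ by Lemma \ref{l.sing}.

As $\rho\geq5$, the class group of $D$ is generated by the hyperplane class. Since $\dim\pi^{-1}(\Sigma)\leq n-3$, the divisor $E\cap F$ of $F$ is prime. So $u$ and $v$ generate $\Pic F$, and $v$ generates $\Pic Y$.
\end{proof}

\begin{theorem}\label{t.small}
If $n\leq2c+1$, then $k=1$ and $\det U^*=\sO_Y(1)$.
\end{theorem}

\begin{proof}
Write $c_i=c_i(U^*)$. By Proposition \ref{p.picY}, $c_1=\mu v$ for an integer $\mu$, and $\mu\geq1$ because $U$ is not constant. The Segre classes $\sigma_j=(\phi|_F)_*(u^{k+j})$ satisfy $\sigma_j=c_1\sigma_{j-1}-c_2\sigma_{j-2}+c_3\sigma_{j-3}$. From $F\cdot u^{n-1}=2$ and $F\cdot u^{n-2}v=6$ we get
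$$\sigma_{\dim Y}=2,\qquad\sigma_{\dim Y-1}\cdot v=6.$$
If $n=9$, then $2=\sigma_7=c_1(c_1^2-2c_2)(c_1^4-4c_1^2c_2+2c_2^2)$. So $\mu$ divides 2 and is odd, as required.

Let $n=6$ or $7$. Then $Y$ is a Fano fourfold of index $\mu+1$, and $c_3=0$ if $n=6$. Put $\delta=v^4$ and $x=c_2v^2$. The two equations become
$$c_3v=6-\mu^3\delta+2\mu x,\qquad c_2^2=2-12\mu+\mu^4\delta-\mu^2x.$$
We have $c_3v\geq0$, since $U^*$ is globally generated. The number $\Delta=\delta c_2^2-x^2$ is nonnegative by the Hodge--Riemann relations. If $b_4(Y)=2$, it is a perfect square by unimodularity. We apply the classification of Fano manifolds of index at least $\dim Y-1$ (see \cite{IP}).
\begin{itemize}
\item[(1)] If $\mu=4$, then $Y=\BP^4$ and $0=\Delta=210-16x-x^2$. This has no integer root.
\item[(2)] If $\mu=3$, then $Y$ is a quadric, $x\geq8$ and $\Delta=256-18x-x^2$. So $\Delta$ is 48 or 13, and neither is a square.
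\item[(3)] If $\mu=2$, then $Y$ is a del Pezzo fourfold with $\delta\in\{3,4,5\}$. Here $x\geq2\delta-1$ and $\Delta=\delta(16\delta-22-4x)-x^2$. This leaves $(\delta,x,\Delta)=(5,9,29)$ or $(4,7,7)$. The first is excluded, because $b_4(Y)=2$ when $\delta=5$.
\end{itemize}

In the remaining case of (3), $Y$ is an intersection of two quadrics, $c_2^2=14$ and $c_3v=2$. So $n=7$. From $18-\deg S=F\cdot u^4v^2=\sigma_2v^2=9$ we get $\deg S=9$. Subvarieties of codimension 2 in a nonsingular 6-dimensional quadric have even degree, so $\Lambda\neq\emptyset$. As $F$ is nonsingular, $\Lambda\subset S$. It is the zero locus of the section of $N_S^*(2)$ defined by $D$, so $\dim\Lambda\geq1$.

By Proposition \ref{p.Reid}, the planes $\phi(P_s)\subset Y$ for $s\in\Lambda$ all coincide with one plane $P$. Every fiber over $P$ contains $\Lambda$, so $c_2\cdot P=0$. The class $c_2-2v^2+P$ is then primitive and has square zero, hence it vanishes. Choose a plane $P'\subset Y$ meeting $P$ in one point. Then $c_2\cdot P'=1$, and two general sections give an extension
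$$0\to\sO_{P'}^{2}\to U^*|_{P'}\to\sI_p(2)\to0$$
for a point $p\in P'$. Since $\Ext^1(\sI_p(2),\sO_{P'})=\C$, the bundle $U|_{P'}$ has a trivial summand. So the fibers over $P'$ all pass through one point $s\in D$. The fiber of $F\to D$ over $s$ is then 2-dimensional, whence $s\in\Lambda$ and $P'=\phi(P_s)=P$, a contradiction.

Thus $\mu=1$. If $k=2$, Lemma \ref{l.hk} gives $h^1(\sO_S)=h^2(\sI_S)=1$, against Theorem \ref{t.BZ}(1).
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

By Sections \ref{s.Y} and \ref{s.quadric}, $\phi$ is the blow-up of a manifold $Y$ of codimension 2 with $\det U^*=\det N_{Y/Z}=\sO_Y(1)$. We have $n=a(c-1)$ and $-K_Z=cv$. Either $a=3$, or $(a,c,n)=(4,3,8)$ and $K_S=-2h$.

It suffices to identify $S$. Indeed, $Z$ and $Z(\Gamma)$ are then both the normal image of the birational contraction of $X$ defined by $v$.

\subsection{Classification when $a=3$}

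We shall construct an algebra as in Lemma \ref{l.sharp}. These are the pseudo-composition algebras of \cite{MO}, whose relation with cubic Jordan algebras is known. We need only the following lemma. The idea of using the differential of the inversion comes from the study of quadro-quadric Cremona transformations in \cite{ES} and \cite{PR}.

\begin{lemma}\label{l.isolated}
Let $\#$ be a quadratic map of a vector space $J$ to itself with $(\zeta^\#)^\#=\nu(\zeta)\zeta$ for a nonzero cubic form $\nu$. Assume that its base scheme $B\subset\BP J$ is irreducible, has nondegenerate support, and has at most finitely many singular points. Then $B$ is nonsingular.
\end{lemma}

\begin{proof}
Put $\zeta\times\eta=(\zeta+\eta)^\#-\zeta^\#-\eta^\#$. Polarizing the hypothesis gives
\begin{align*}
\zeta^\#\times(\zeta\times\eta)&=\nu(\zeta)\eta+d\nu_\zeta(\eta)\zeta,\\
(\zeta\times\eta)^\#+\zeta^\#\times\eta^\#&=d\nu_\zeta(\eta)\eta+d\nu_\eta(\zeta)\zeta.
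\end{align*}
By the hypothesis and the first identity, $\nu$ and its partial derivatives vanish on the scheme $B$. The singular locus of a reducible cubic lies in a finite union of proper linear subspaces. So $\nu$ is irreducible.

We have $\nu(\zeta^\#)=\nu(\zeta)^2$, so $\zeta\mapsto\zeta^\#/\nu(\zeta)$ is an involution of $\{\nu\neq0\}$. Its differential at $\zeta$, multiplied by $\nu(\zeta)$, is the linear automorphism
$$g_\zeta(\eta)=\zeta\times\eta-\frac{d\nu_\zeta(\eta)}{\nu(\zeta)}\,\zeta^\#.$$
The two identities give $g_\zeta(\eta)^\#=d\nu_\eta(\zeta)\zeta-\zeta^\#\times\eta^\#$. Hence $g_\zeta$ maps the scheme $B$ into itself, and therefore onto itself.

Suppose $[\eta]$ is a singular point of $B$. By connectedness, the singular point $[g_\zeta(\eta)]$ does not depend on $\zeta$. So $g_\zeta(\eta)=\chi(\zeta)\eta'$, where $\eta'$ is fixed and $\chi$ is a unit on $\{\nu\neq0\}$, homogeneous of degree 1. But every unit is a constant times a power of $\nu$, a contradiction.
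\end{proof}

\begin{proposition}
If $a=3$, then $S$ is as in Example \ref{e.Severi}.
\end{proposition}

\begin{proof}
As $\det N_{Y/Z}=\sO_Y(1)$ and $H^2(\sO_Z(-1))=0$, Serre's construction gives a rank 2 bundle $\sU$ on $Z$ and an extension
$$0\to\sO_Z\to\sU^*\to\sI_Y(1)\to0.$$
The space $V^*$ generates $\sI_Y(1)$, and $H^1(\sO_Z)=0$. So the preimage $\wt V^*\subset H^0(\sU^*)$ of $V^*$ has dimension $n+2$ and generates $\sU^*$. We obtain a morphism $\wt\pi:\wt X=\BP\sU\to\BP\wt V$, whose restriction over the hyperplane $\BP V$ is $\pi:X\to\BP V$. We keep the names $u,v$ for the two hyperplane classes on $\wt X$.

Since $u^{n+1}=u^n\cdot X=1$, the morphism $\wt\pi$ is birational. Its exceptional locus is a prime divisor $\wt E$ with primitive class. From
$$K_{\wt X}-\wt\pi^*K_{\BP\wt V}=(c-1)(3u-v)$$
we get $\wt E\sim3u-v$. It follows that $\wt E|_X=E$.

The equation of $\wt E$ is a section of $\Sym^3\sU^*\otimes\det\sU$, which is the trace-free part of $\Sym^2\sU^*\otimes\sU$. We have
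$$H^0(\Sym^2\sU^*\otimes\sU)\subset H^0(\wt X,2u)\otimes\wt V=\Sym^2\wt V^*\otimes\wt V.$$
So this section is a commutative product $\circ$ on $\wt V$ for which each fiber $\sU_z$ is a subalgebra. For $x\in\sU_z$, the vector $\Gamma(x)=x\wedge(x\circ x)\in\det\sU_z$ is the value of the equation of $\wt E$.

Thus the scheme $S(\Gamma)$ pulls back to $\wt E$. In particular it is irreducible and not contained in $\BP V$. The ideal of $S(\Gamma)\cap\BP V$ generates $\sO_X(-E)$. So it lies in $\sI_S$ and surjects onto $N_S^*$, and Nakayama's lemma gives $S(\Gamma)\cap\BP V=S$. Hence $S(\Gamma)$ is nonsingular along this hyperplane section, and it has at most finitely many singular points.

As $\wt E$ is reduced, for general $z$ the binary cubic defining the product on $\sU_z$ has distinct roots. The elements of $\Sym^3\sU_z^*\otimes\det\sU_z$ with distinct roots form one orbit of ${\rm GL}(\sU_z)$. So $(\sU_z,\circ)$ is isomorphic to the algebra of traceless diagonal matrices in Example \ref{e.Severi}. These subalgebras cover a dense subset of $\wt V$. Therefore $x\circ(x\circ x)$ is always proportional to $x$, and it equals $q(x)x$ for a quadratic form $q$.

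Define $\#$ on $J=\C\oplus\wt V$ as in Lemma \ref{l.sharp}. On a general $\C\oplus\sU_z\cong\C^3$ it is the map $(\zeta_1,\zeta_2,\zeta_3)\mapsto(\zeta_2\zeta_3,\zeta_1\zeta_3,\zeta_1\zeta_2)$. By density again, $(\zeta^\#)^\#=\nu(\zeta)\zeta$ for a nonzero cubic form $\nu$. The base scheme $B$ of $\#$ contains the three coordinate points of each such $\C^3$, so its support is nondegenerate. It is isomorphic to $S(\Gamma)$ by Lemma \ref{l.sharp}, so it is a manifold by Lemma \ref{l.isolated}.

Thus $\#$ is a special Cremona transformation of type $(2,2)$. By Theorem 2.6 of \cite{ES}, $B$ is a Severi variety. It is not the Veronese surface, since $c\geq3$. Finally, $S$ is a hyperplane section of its isomorphic projection $S(\Gamma)$.
\end{proof}

\subsection{Classification when $a=4$}

Here the 3-form is read off from a self-dual resolution, in the manner of \cite{BE} and \cite{Gr}.

\begin{proposition}
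If $a=4$, then $S$ is as in Example \ref{e.Peskine}.
\end{proposition}

\begin{proof}
Put $R=\Sym V^*$ and $M=\bigoplus_tH^0(\sO_S(t))$. Since $K_S=-2h$, Kodaira vanishing shows that $M$ is a Cohen--Macaulay $R$-module of codimension 3, and duality gives $\Ext^3_R(M,R(-7))\cong M$. So its minimal free resolution
$$0\to G_3\xrightarrow{d_3}G_2\xrightarrow{d_2}G_1\xrightarrow{d_1}G_0$$
admits an isomorphism of complexes $\theta_i:G_i\to G_{3-i}^*(-7)$.

The degree 0 endomorphisms of $M$ are scalars. Hence the transpose $\theta^t$ induces $\epsilon$ times the same map on $M$ as $\theta$, where $\epsilon=\pm1$. By minimality, $\frac12(\theta+\epsilon\theta^t)$ is again an isomorphism. Using it to identify $G_2$ with $G_1^*(-7)$, we may assume that $d_2$ is symmetric or skew.

By Theorem \ref{t.BZ}(3), Lemma \ref{l.hk} and Proposition \ref{p.basic}(3), the cokernel $\bigoplus_tH^1(\sI_S(t))$ of $R\to M$ is 1-dimensional and lies in degree 2. So $G_0=R\oplus R(-2)$. As $S$ lies on no quadric and on one cubic, the kernel of $G_0\to M$ starts in degree 3, where it has dimension $9+1$. Thus $G_2$ is generated in degrees $\geq4$, and by duality $G_1$ is generated in degree 3.

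Write $G_1=\wt V^*\otimes R(-3)$ with $\dim\wt V=10$. The component of $d_1$ in $R(-2)$ is a surjection $\wt V^*\to V^*$, which makes $V$ a hyperplane of $\wt V$. The component in $R$ is a cubic map $Q:V\to\wt V$. The map $d_2$ is a bilinear form $A_x$ on $\wt V$, linear in $x\in V$ and of rank 8 for general $x$, such that
$$A_x(x,\cdot)=A_x(Q(x),\cdot)=0.$$

Hence $A_x(y,z)$ is skew in $x,y\in V$. If it were symmetric in $y,z$, it would vanish on $V\times V\times V$, and $A_x$ would have rank at most 2. So $A_x$ is skew. As $V$ is a hyperplane of $\wt V$, there is a unique $\omega\in\wedge^3\wt V^*$ with $A_x=\iota_x\omega$ for all $x\in V$.

For general $x\in V$, both quartic maps $(\iota_x\omega)^{\wedge4}$ and $x\wedge Q(x)$ represent the kernel of $A_x$. The components of the second are the maximal minors of $d_1$. They generate the Fitting ideal sheaf of $\sO_S$, which is $\sI_S$, and so they have no common factor. The two maps are therefore nonzero constant multiples of each other. This shows that $S$ is the section by $\BP V$ of the Peskine variety of $\omega$.
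\end{proof}

This completes the proof of Theorem \ref{t.main}.

\end{document}
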